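# THE EXACT SPARSITY AND BIAS OF THE LASSO SELECTION UNDER THE SPARSE RIESZ CONDITION

Claude

*Autonomous unpublished manuscript*

Zhang and Huang [*Ann. Statist.* **36** (2008) 1567–1594] proved that the LASSO selects at most $(2+4C)q$ variables when $q$ regression coefficients are nonzero and the design satisfies a sparse Riesz condition with condition number $C$. Bellec and Zhang [*Bernoulli* **28** (2022) 713–743] lowered the factor to $(C+1)/2$ in the limit of small noise. We show that the exact factor is the Kantorovich constant $K=(C+1)^2/(4C)$. We also find the exact constants for the bias of the selected model and for the missed coefficients, and the exact cost in model size of an $\ell_1$ tail of small coefficients. For Gaussian errors, we identify a critical penalty level $\Lambda\sigma\sqrt{2n\log(p/q)}$ with an explicit $\Lambda$. Above this level the model size is at most $(K+o(1))q$ along the whole LASSO path. Below it, the model size can be of larger order than $q$. This transition is exact for every rank when the Riesz condition is imposed on the models containing the true one. Under the original condition it is exact for ranks at least $(1+C)q$, which include all those allowed by Zhang and Huang.

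**1. Introduction.** We study variable selection in the linear model

$$\mathbf y=\mathbf X\boldsymbol\beta+\boldsymbol\varepsilon,\tag{1.1}$$

where $\mathbf X=(\mathbf x_1,\dots,\mathbf x_p)$ is a deterministic $n\times p$ matrix and $p$ may far exceed $n$. The LASSO [Tibshirani (1996)] is

$$\widehat{\boldsymbol\beta}=\widehat{\boldsymbol\beta}(\lambda)\in\arg\min_{\mathbf b}\{\|\mathbf y-\mathbf X\mathbf b\|^2/2+\lambda\|\mathbf b\|_1\}.\tag{1.2}$$

Zhang and Huang (2008) measured its performance as a selector by the size of the selected model, the part of the mean left unexplained, and the large coefficients that are missed. They assumed that the Gram matrices of all sets of $q^*$ variables have eigenvalues in $[c_*,c^*]$. Let $C=c^*/c_*$. For $q$ nonzero coefficients and Gaussian errors, their theorem bounds the model size by $(2+4C)q$, provided that $q^*\ge(2+4C)q+1$ and $\lambda\ge2\sigma\{2(1+c_0)c^*n\log p\}^{1/2}$. Their constants for the other two measures are of order $C^2$.

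Further bounds on the model size were given by Bickel, Ritov and Tsybakov (2009), Zhang (2010), Belloni and Chernozhukov (2013) and Foucart, Tadmor and Zhong (2023). The best bound of this type known to us is due to Bellec and Zhang (2022). It allows $(C-1)q/2$ false selections without noise, and a multiple of this number with noise.

In this paper, we determine how many variables the LASSO can select, how large the rank $q^*$ must be, and how small $\lambda$ may be. The worst-case number of false selections is $(C-1)^2q/(4C)$, and the constants for the other two measures both equal $C$. Above a critical penalty level, Gaussian noise does not change these constants. One might expect the critical level to be that of orthogonal designs. It is strictly larger, because the shrinkage of the large coefficients can raise the correlation between the residual and all the remaining variables at once.

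The main results are stated in Section 2, and their consequences for estimation in Section 3. Section 4 constructs the least favorable designs. Section 5 proves the upper bounds. Section 6 discusses related work and the cases left open.

**2. Sharp rate consistency in sparsity and bias.** Let $S$ be a set of $q\ge1$ indices with

$$\sum_{j\notin S}|\beta_j|\le\eta_1.\tag{2.1}$$

Let $\widehat A=\{j:\widehat\beta_j\ne0\}$, and let $\widehat{\mathbf P}$ be the projection to the span of $\{\mathbf x_j,j\in\widehat A\}$. The quantities to be bounded are

$$\widehat q=|\widehat A|\le\widetilde q=|\widehat A\cup S|,\qquad\widetilde B=\|(\mathbf I-\widehat{\mathbf P})\mathbf X\boldsymbol\beta\|,\qquad\zeta_2^2=\sum_{j\in S\setminus\widehat A}\beta_j^2.$$

The *sparse Riesz condition* (SRC) with rank $q^*\le p$ and bounds $0<c_*<c^*<\infty$ is

$$c_*\|\mathbf v\|^2\le\|\mathbf X_A\mathbf v\|^2/n\le c^*\|\mathbf v\|^2\qquad\text{for all }\mathbf v\text{ and all }|A|\le q^*.\tag{2.2}$$

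Our upper bounds need (2.2) only for $A\supseteq S$. We call this weaker requirement, also used by Bellec and Zhang (2022), the *local SRC*. Put

$$C=\frac{c^*}{c_*},\qquad K=\frac{(C+1)^2}{4C}.$$

For $x>0$ and $\eta\ge0$, let $N(x,\eta)$ be the larger root $N$ of

$$(N-c_*\eta)(N-c^*\eta)=(K-1)xN.\tag{2.3}$$

This function is homogeneous of degree one, and

$$(K-1)x+c^*\eta\le N(x,\eta)\le(K-1)x+(c_*+c^*)\eta.$$

Our first result is deterministic.

THEOREM 1. *Suppose that (2.1) and the local SRC hold, and that*

$$\max_{j\notin S}|\mathbf x_j'\boldsymbol\varepsilon|\le\tau\lambda,\qquad\|\mathbf X_S'\boldsymbol\varepsilon\|\le\tau_1\sqrt q\,\lambda\tag{2.4}$$

*with $0\le\tau<1$. Let $q_1=(1+\tau_1)^2q$, $\eta\ge(1+\tau)n\eta_1/\lambda$ and $N=N(q_1,\eta)$. If*

$$q^*>q+N/(1-\tau)^2+\lceil c^*\eta/4\rceil,\tag{2.5}$$

*then the LASSO is unique and*

$$\widetilde q\le q+N/(1-\tau)^2,\tag{2.6}$$

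$$\widetilde B^2\le\|\mathbf X(\widehat{\boldsymbol\beta}-\boldsymbol\beta)\|^2\le\Big(\frac{q_1}{c_*}+6\eta\Big)\frac{\lambda^2}{n},\tag{2.7}$$

$$\zeta_2^2\le\|\widehat{\boldsymbol\beta}-\boldsymbol\beta\|^2\le\Big(\frac{q_1}{c_*}+10\eta\Big)\frac{\lambda^2}{c_*n^2}.\tag{2.8}$$

REMARK 1. Zhang and Huang (2008) write their three bounds as $M_1^*q$, $M_2^*q\lambda^2/(c^*n)$ and $M_3^*q\lambda^2/(c^*c_*n^2)$. For $\eta_1=0$ they have $M_1^*=2+4C$, $M_2^*>32C^2/9$ and $M_3^*>16C^2/9$. At their penalty level, (2.4) holds with $\tau=\tau_1=1/2$ with probability at least $1-2p^{-c_0}$. Theorem 1 then gives $M_1^*=1+9(C-1)^2/(4C)$ and $M_2^*=M_3^*=9C/4$, under a weaker condition on the rank. For $\eta_1>0$, their bounds also involve $\eta_2=\max_{A\subseteq S^c}\|\mathbf X_A\boldsymbol\beta_A\|$, which is not needed here.

For Gaussian errors, the factors involving $\tau$ and $\tau_1$ can be removed. Assume that

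$$\boldsymbol\varepsilon\sim\mathcal N(0,\sigma^2\mathbf I),\qquad\max_j\|\mathbf x_j\|^2/n\le\bar c,\qquad c_*<\bar c\le c^*.\tag{2.9}$$

The choice $\bar c=c^*$ puts no further restriction on the design. Let $\lambda_{p,q}=\sigma\sqrt{2n\log(p/q)}$. For $t>1$ and $c_*\le g\le c^*$, define

$$\gamma(g)=\max\Big(g,\frac{c_*+c^*}2\Big),\qquad u(g)=\Big\{\frac{(c^*-\gamma(g))(\gamma(g)-c_*)}{(t-1)c_*c^*}\Big\}^{1/2}.$$

The critical constant is

$$\Lambda=\max_{c_*\le g\le\bar c}\frac{\sqrt g}{1-u(g)}\quad\text{if }t>K,\qquad\Lambda=\infty\quad\text{if }t\le K.\tag{2.10}$$

Let $\bar{\boldsymbol\beta}(\lambda)$ be the LASSO computed from the noiseless response $\mathbf X\boldsymbol\beta$.

THEOREM 2. *Fix $c_*,c^*,\bar c$ and $\epsilon>0$. Suppose that (2.1), (2.9) and the local SRC hold, together with one of the following conditions.*

(i) *$\eta_1=\eta=0$, $q^*\ge tq$ for a fixed $t>K$, and $\lambda_0\ge(1+\epsilon)\Lambda\lambda_{p,q}$.*

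(ii) *For fixed $r_1\ge0$ and $0<\bar u<1$, with $\eta=r_1^2q/c^*$,*

$$\frac{n\eta_1}{\lambda_0}\le\eta,\qquad q^*\ge q+\frac{N(q,\eta)}{\bar u^2}+\Big\lceil\frac{c^*\eta}4\Big\rceil,\qquad\lambda_0\ge\frac{(1+\epsilon)\sqrt{\bar c}}{1-\bar u}\lambda_{p,q}.$$

*There are positive constants $L$ and $c_0$, depending only on the fixed quantities, with the following property. Let $p/q\ge L$, and in case* (i) *with $\bar c>(c_*+c^*)/2$ let also $q\ge L$. Then, with probability at least $1-(q/p)^{c_0q}$, simultaneously for all $\lambda\ge\lambda_0$, the LASSO is unique,*

$$\widetilde q\le q+N(q,\eta)+\epsilon q,\tag{2.11}$$

$$\|\widehat{\boldsymbol\beta}-\bar{\boldsymbol\beta}\|\le\epsilon\sqrt q\,\lambda/n,\tag{2.12}$$

*and (2.7) and (2.8) hold with $q_1=(1+\epsilon)q$.*

In case (i), the three constants of Remark 1 are thus $K$, $C$ and $C$, up to $\epsilon$. The next theorem shows that they and the conditions for them cannot be improved.

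THEOREM 3. *Fix $c_*<\bar c\le c^*$.*

(i) *In the notation of Theorem 1, suppose that $\tau=0$ or $\eta=0$. Let $m$ be a positive integer with $c^*\eta\le m<N/(1-\tau)^2$. Then $\widehat q=q+m$ for some $(\mathbf X,\boldsymbol\beta,\boldsymbol\varepsilon)$ satisfying (2.4), $(1+\tau)n\eta_1/\lambda\le\eta$ and the SRC with rank $p$. In Theorem 2, $N(q,\eta)$ cannot be replaced by a smaller multiple of $q$. For $\eta=0$, neither of the bounds on $\widetilde B^2$ and $\zeta_2^2$ can be lowered by a constant factor.*

(ii) *Fix $t>1$ and $0<\Lambda'<\Lambda$, and let $q\to\infty$ and $p/q\to\infty$. There are models satisfying (2.9), $\eta_1=0$ and the local SRC with rank $\lceil tq\rceil$, for which*

$$\inf_{0<\lambda\le\Lambda'\lambda_{p,q}}\widehat q(\lambda)/q\to\infty\quad\text{in probability}.$$

*If $t\ge1+C$, these designs satisfy the SRC itself with that rank.*

(iii) *Fix $C\ge3$ and $1\le t<K$, and let $\boldsymbol\varepsilon=0$ and $\lambda>0$. For all large $q$ and all $p>Cq$, there is a model with $\eta_1=0$ that satisfies the SRC with rank $\lceil tq\rceil$ and has $\widehat q\ge p-Cq$.*

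REMARK 2. Under the local SRC with $\eta_1=0$, the worst-case limit of $\widetilde q/q$ is therefore $K$ for penalty levels above $\Lambda\lambda_{p,q}$ and infinite for those below. This holds for all $t$, $C$ and $\bar c$. We have $\Lambda>\sqrt{\bar c}$ for every $t$, and $\Lambda\to\sqrt{\bar c}$ as $t\to\infty$. For the ranks $t>2+4C$ of Zhang and Huang (2008), $\Lambda<(4/3)\sqrt{\bar c}$.

REMARK 3. For standardized columns and the restricted isometry bounds $c_*=1-\delta$, $c^*=1+\delta$, the constants are

$$K=\frac1{1-\delta^2},\qquad\Lambda=\Big\{1-\frac{\delta}{\sqrt{(1-\delta^2)(t-1)}}\Big\}^{-1}.$$

The following conventions are used in all proofs. Write $a=c_*$, $b=c^*$ and $c=(a+b)/2$. Dividing $\mathbf X,\mathbf y,\boldsymbol\varepsilon,\sigma$ by $\sqrt n$ and $\lambda$ by $n$ removes $n$ from the formulas, so that the Gram matrix is $\boldsymbol\Sigma=\mathbf X'\mathbf X$. When a single penalty level is considered, we rescale $\mathbf y,\boldsymbol\beta,\boldsymbol\varepsilon$ to have $\lambda=1$. A vector $\widehat{\boldsymbol\beta}$ solves (1.2) if and only if

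$$\mathbf s=\mathbf X'(\mathbf y-\mathbf X\widehat{\boldsymbol\beta})/\lambda\quad\text{satisfies}\quad|s_j|\le1,\ \ s_j\widehat\beta_j=|\widehat\beta_j|\quad\text{for all }j.\tag{2.13}$$

With $\bar h=(a+b)/(2ab)$, define

$$\Phi(v,h)=(v-ah)(bh-v)=(K-1)v^2-ab(h-\bar hv)^2.\tag{2.14}$$

**3. The LASSO estimation.** Take $\lambda=(1+\epsilon)\Lambda\lambda_{p,q}$ in Theorem 2(i). The two squared losses are then at most $(1+\epsilon)^3$ times

$$\frac{2\Lambda^2}{c_*}\sigma^2q\log(p/q)\qquad\text{and}\qquad\frac{2\Lambda^2}{c_*^2n}\sigma^2q\log(p/q).$$

We also obtain a sharp size beyond which a coefficient cannot be missed.

THEOREM 4. *In case* (i) *of Theorem 2, on the same event and for all $\lambda\ge\lambda_0$,*

$$\max_{j\in S}|\widehat\beta_j-\beta_j|\le\frac\lambda{2n}\Big\{\frac1{c_*}+\frac1{c^*}+\Big(\frac1{c_*}-\frac1{c^*}+2\epsilon\Big)\sqrt q\Big\}.$$

*Every variable with $|\beta_j|$ above this bound is selected with the correct sign. The bound holds for $\bar{\boldsymbol\beta}$ with $\epsilon=0$, and it is then best possible under the SRC.*

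PROOF. Apply (5.1) below to $\bar{\boldsymbol\beta}$, with $\chi=0$. For $j\in S$ it gives

$$|\bar\beta_j-\beta_j|\le\bar h+\{(K-1)q/(ab)\}^{1/2}=\bar h+(b-a)\sqrt q/(2ab).$$

Add (2.12). Optimality is shown in Section 4.1. □

**4. Least favorable designs.** This section proves Theorem 3. A design is specified by its Gram matrix, with $n=p$.

4.1. *The constants.*

PROPOSITION 1. *Suppose that $\sum_j\Phi(v_j,h_j)>0$, and let $\mathbf w=\mathbf v-a\mathbf h$. Then $\boldsymbol\Sigma=a\mathbf I+\mathbf w\mathbf w'/(\mathbf w'\mathbf h)$ has its eigenvalues in $[a,b]$, and $\boldsymbol\Sigma\mathbf h=\mathbf v$.*

PROOF. The hypothesis says that $\|\mathbf w\|^2<(b-a)\mathbf w'\mathbf h$. □

PROOF OF THEOREM 3(i). Take a set $T$ of $m$ indices outside $S$. Put

$$(v_j,h_j)=(1+\tau_1)(1,\bar h)\ \text{ on }S,\qquad(v_j,h_j)=(1-\tau,\ \eta/m-\delta)\ \text{ on }T,$$

and zero elsewhere. At $\delta=0$,

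$$\sum_j\Phi(v_j,h_j)=(K-1)q_1-m(1-\tau-a\eta/m)(1-\tau-b\eta/m),$$

which is positive by (2.3) and the choice of $m$. So Proposition 1 applies for small $\delta>0$. Let $\widehat{\boldsymbol\beta}$ equal $1$ on $S$, $\delta$ on $T$ and $0$ elsewhere. Set $\boldsymbol\beta=\widehat{\boldsymbol\beta}+\mathbf h$, and choose $\boldsymbol\varepsilon$ with $\mathbf X'\boldsymbol\varepsilon=\mathbf 1_{S\cup T}-\mathbf v$. Then (2.4) and (2.13) hold, $\sum_{j\notin S}|\beta_j|=\eta$, and $\widehat q=q+m$.

For Gaussian errors, use this construction with $\tau=\tau_1=0$ and $m=\lfloor N(q,\eta)-\epsilon'q\rfloor$, where $0<\epsilon'<K-1$ and $q\to\infty$. The number $\delta$ can be taken independent of $q$. The diagonal entries of $\boldsymbol\Sigma$ are $a+O(1/q)$, so (2.9) holds. The constructed solution is now $\bar{\boldsymbol\beta}$. Let $p/q\to\infty$. Since $\epsilon$ in (2.12) is arbitrary, all but $o_P(q)$ of the $q+m$ nonzero coordinates of $\bar{\boldsymbol\beta}$ are selected.

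Finally, let $\boldsymbol\Sigma=a\mathbf I$, with $\beta_j=(1-\epsilon')/a$ on $S$ and zero elsewhere. Each $j\in S$ is selected with probability tending to zero. Hence $\widetilde B^2=a\zeta_2^2=\{(1-\epsilon')^2+o_P(1)\}q/a$. □

For the last assertion of Theorem 4, take $v_j=1$ and $h_j=\bar h$ on $S$, and zero elsewhere. Then increase one $h_k$, $k\in S$, by $(1-\epsilon')(b-a)\sqrt q/(2ab)$. Proposition 1 applies by (2.14). The choice $\boldsymbol\beta=\mathbf h$ gives $\bar{\boldsymbol\beta}=0$, so $\beta_k=h_k$ is missed.

4.2. *The penalty level.*

PROOF OF THEOREM 3(ii). Choose $g\in(a,\bar c)$ with

$$(1-u(g))_+\Lambda'<\sqrt g.\tag{4.1}$$

For $t>K$ this is possible by (2.10). For $t\le K$, any $g\le c$ will do. Let $J=S^c$ and $m=\lceil tq\rceil-q$, and put

$$\gamma=\gamma(g),\qquad\alpha=ab/\gamma,\qquad\omega^2=(b-\alpha)(\alpha-a),\qquad g_S=\min(g,\,a+b-g).$$

With $\omega>0$, define

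$$\boldsymbol\Sigma_{SS}=g_S\mathbf I+\frac{\alpha-g_S}q\mathbf 1\mathbf 1',\qquad\boldsymbol\Sigma_{JS}=\frac{\omega}{\sqrt{qm}}\mathbf 1\mathbf 1',\qquad\boldsymbol\Sigma_{JJ}=g\mathbf I+\frac{a+b-\alpha-g}m\mathbf 1\mathbf 1'.$$

Since $\omega^2/\alpha=a+b-\alpha-\gamma$, the Schur complement of $\boldsymbol\Sigma_{SS}$ is

$$\mathbf G=g\mathbf I+(\gamma-g)\mathbf 1\mathbf 1'/m.$$

Thus $\boldsymbol\Sigma$ is positive definite. Its diagonal entries are below $\bar c$ for large $q$. Also, $\boldsymbol\Sigma_{JS}\boldsymbol\Sigma_{SS}^{-1}\mathbf 1=u_q\mathbf 1$ with $u_q=(\omega/\alpha)\sqrt{q/m}\to u(g)$.

We first check the eigenvalues. Let $A$ consist of $xq$ elements of $S$ and $ym$ elements of $J$. Here $0<x\le1$ and $y=(t_q-x)/(t_q-1)$, with $t_q=\lceil tq\rceil/q$. On vectors summing to zero within each block, the Gram matrix of $A$ has eigenvalues $g_S$ and $g$, both in $[a,b]$. On vectors constant within each block, it acts as

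$$\mathbf M=\begin{pmatrix}g_S+(\alpha-g_S)x&\omega\sqrt{xy}\\ \omega\sqrt{xy}&g+(a+b-\alpha-g)y\end{pmatrix}.$$

At $x=1$, $\mathbf M$ has trace $a+b$ and determinant $ab$. This proves the local SRC.

For general $x$, both $b\mathbf I-\mathbf M$ and $\mathbf M-a\mathbf I$ have a positive first diagonal entry. Their determinants equal

$$\omega^2\big[\{x+U(1-x)\}\{y-V(y-1)\}-xy\big]=\frac{\omega^2(1-x)}{t_q-1}\big[U(t_q-x)-Vx-UV(1-x)\big],$$

where, respectively,

$$(U,V)=\Big(\frac{b-g_S}{b-\alpha},\frac{b-g}{\alpha-a}\Big)\qquad\text{and}\qquad(U,V)=\Big(\frac{g_S-a}{\alpha-a},\frac{g-a}{b-\alpha}\Big).$$

The last bracket is affine in $x$. It is nonnegative on $[0,1]$ if $V\le t_q$ and $V/U\le t_q-1$. We have $b-\alpha=b(\gamma-a)/\gamma$ and $\alpha-a=a(b-\gamma)/\gamma$. In both cases $g\le c$ and $g>c$, the first pair therefore has $V\le1+C$ and $V/U=C$, and the second has $V\le1$ and $V/U=1/C$. The case $x=0$ follows by continuity. Hence the SRC holds when $t\ge1+C$.

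We now solve the LASSO. By (2.13), $\|\widehat{\boldsymbol\beta}-\boldsymbol\beta\|\le\|\boldsymbol\Sigma^{-1}\|(\|\mathbf X'\boldsymbol\varepsilon\|+\lambda\sqrt p)$. Take $\beta_j=0$ on $J$. Take the coefficients on $S$ so large that, with probability tending to one, $\widehat\beta_j>0$ for all $j\in S$ and all $\lambda\le\Lambda'\lambda_{p,q}$. Eliminating these coordinates from (2.13) gives

$$\mathbf G\widehat{\boldsymbol\beta}_J+\lambda\mathbf s_J=\mathbf z+\lambda u_q\mathbf 1,\qquad\mathbf z\sim\mathcal N(0,\sigma^2\mathbf G).$$

Represent $z_j$ as $\sigma\sqrt gZ_j+\sigma\sqrt{(\gamma-g)/m}\,Z_0$, with independent standard normal variables. Then $g\widehat\beta_j$ is the soft threshold of $\sigma\sqrt gZ_j+\mu$ at level $\lambda$, where

$$\mu=\lambda u_q+\sigma\sqrt{(\gamma-g)/m}\,Z_0-\frac{\gamma-g}m\sum_{j\in J}\widehat\beta_j.\tag{4.2}$$

Fix $L>0$ and $0<\delta<1$. With probability tending to one,

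$$\#\{j\in J:\sigma Z_j>(1-\delta)\lambda_{p,q}\}>Lq,\qquad\sum_{j\in J}(\sigma Z_j-\lambda_{p,q})_+\le\delta q\lambda_{p,q},\qquad\sigma|Z_0|\le\delta\lambda_{p,q}.$$

Indeed, the count is binomial with mean of larger order than $q$, and the sum has mean at most $\sigma q$.

Suppose that $\widehat q\le Lq$ on this event, for some $\lambda\le\Lambda'\lambda_{p,q}$. The first inequality forces $\lambda-\mu\ge(1-\delta)\sqrt g\,\lambda_{p,q}$. The second then gives $\sum_J\widehat\beta_j\le(L+1)\delta q\lambda_{p,q}/\sqrt g$. Inserting these in (4.2), we find that

$$(1-\delta)\sqrt g\le(1-u_q)_+\Lambda'+O(\delta),$$

where the implied constant depends only on $L,a,b$ and $t$. For small $\delta$ and large $q$, this contradicts (4.1). □

4.3. *The rank.*

PROOF OF THEOREM 3(iii). We perturb a design of the type used by Cai and Zhang (2014). Let $\theta=2/(C-1)\le1$, and let $T$ consist of $\lceil q/\theta\rceil-1$ indices outside $S$. Let $\boldsymbol\xi$ be the unit vector on $S\cup T$ proportional to $(\mathbf 1_S,-\theta\mathbf 1_T)$, so that $\boldsymbol\xi'\mathbf 1>0$. For $|A|\le\lceil tq\rceil$,

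$$\|\boldsymbol\xi_A\|^2\le\frac{1+(t-1)\theta^2}{1+\theta}+o(1),\qquad\text{while}\qquad\frac{1+(K-1)\theta^2}{1+\theta}=1-\frac1C.$$

Since $t<K$, we can choose $b_1<b$ such that, for large $q$, the sparse eigenvalues of

$$\boldsymbol\Sigma_0=b_1\{\mathbf I-(1-\delta)\boldsymbol\xi\boldsymbol\xi'\}$$

lie in a compact subinterval of $(a,b)$ for all $0<\delta<1$.

Let $\mathbf h=\boldsymbol\Sigma_0^{-1}\mathbf 1=\{\mathbf 1+(\delta^{-1}-1)(\boldsymbol\xi'\mathbf 1)\boldsymbol\xi\}/b_1$. For small $\delta$, this vector is negative on $T$. Put $\beta_j=h_j+1$ on $S$ and zero elsewhere. By (2.13), the LASSO restricted to $S\cup T$ is $\boldsymbol\beta-\mathbf h$. Its residual $\boldsymbol\rho$ satisfies $\|\boldsymbol\rho\|^2=\mathbf 1'\mathbf h\to\infty$ as $\delta\to0$.

Define the remaining columns by $\mathbf x_j=\sqrt c\,\mathbf e_j+2\boldsymbol\rho/\|\boldsymbol\rho\|^2$, with orthonormal $\mathbf e_j$ orthogonal to the first columns. For small $\delta$, the SRC holds. The Gram matrix is positive definite, so the LASSO is unique, and by symmetry its new coordinates are equal. They cannot vanish, since $\mathbf x_j'\boldsymbol\rho=2$. Finally, $|S\cup T|\le Cq$. □

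**5. Proofs of Theorems 1 and 2.** By (2.13), the scaled residual $(\mathbf y-\mathbf X\widehat{\boldsymbol\beta})/\lambda$ is the projection of $\mathbf y/\lambda$ on the convex set $\{\mathbf w:\|\mathbf X'\mathbf w\|_\infty\le1\}$. Thus $\mathbf s$ is the same for all solutions and is continuous in $\mathbf y$. Every solution vanishes outside $\mathcal E=\{j:|s_j|=1\}$. In this section, $\mathbf h_B$ is the vector equal to $\mathbf h$ on $B$ and to zero elsewhere.

LEMMA 1. *Let $\mathbf y(\theta)$, $0\le\theta\le1$, be continuous, and let $D$ be a set with $|\mathcal E(0)\setminus D|<m\le|\mathcal E(1)\setminus D|$. Then, for some $\theta$, there is a set $T\subseteq\mathcal E(\theta)\setminus D$ of size $m$ such that a solution for $\mathbf y(\theta)$ vanishes outside $D\cup T$.*

PROOF. The set of $\theta$ with $|\mathcal E(\theta)\setminus D|\ge m$ is closed, so it has a minimum $\theta_0>0$. The solutions for $\theta<\theta_0$ are bounded and have fewer than $m$ nonzero coordinates outside $D$. A limit point as $\theta\uparrow\theta_0$ is a solution at $\theta_0$ with the same property. Complete these coordinates to a set $T\subseteq\mathcal E(\theta_0)\setminus D$ of size $m$. □

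LEMMA 2. *Assume the conditions of Theorem 1 except (2.5), and let $k=\lceil b\eta/4\rceil$. Let $\widehat{\boldsymbol\beta}$ be a solution vanishing outside $S\cup T$, where $T\cap S=\varnothing$ and $q+|T|+k\le q^*$. Put $\mathbf h=\boldsymbol\beta-\widehat{\boldsymbol\beta}$ and $\mathbf v=\boldsymbol\Sigma\mathbf h$. Then, for $0\le\chi\le1/b$,*

$$(1-ab\chi^2)\sum_{j\in T}v_j^2+ab\sum_{j\in S}(h_j-\bar hv_j)^2\le(K-1)q_1+(a+b-2ab\chi)\eta.\tag{5.1}$$

*Moreover,*

$$\sum_{j\in T}v_j^2\le N,\qquad\|\mathbf X\mathbf h\|^2\le q_1/a+6\eta,\qquad a\|\mathbf h\|^2\le q_1/a+10\eta.\tag{5.2}$$

PROOF. Since $\mathbf v=\mathbf s-\mathbf X'\boldsymbol\varepsilon$, (2.4) and (2.13) give $\|\mathbf v_S\|^2\le q_1$. For $j\notin S$, they give $v_j\widehat\beta_j\ge0$, and hence

$$v_jh_j\le(1+\tau)|\beta_j|.\tag{5.3}$$

We replace the small coefficients by a sparse random vector. Let $J=\{j\notin S\cup T:|\beta_j|<4/b\}$ and $B=J^c$. The numbers $\pi_j=b|\beta_j|/4$, $j\in J$, lie in $[0,1]$. Their sum is at most the integer $k_1=k-|B\setminus(S\cup T)|$. The polytope $\{\boldsymbol\pi\in[0,1]^J:\sum\pi_j\le k_1\}$ has $0$–$1$ vertices. Hence there is a random set $I\subseteq J$ with $|I|\le k_1$ and $P(j\in I)=\pi_j$. Let $\xi_j=(4/b)\operatorname{sgn}(\beta_j)$ on $I$, and zero elsewhere. Then

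$$E\boldsymbol\xi=\mathbf h_J,\qquad E\|\boldsymbol\xi\|^2=(4/b)\|\boldsymbol\beta_J\|_1,\qquad|B\cup I|\le q^*.$$

Define

$$\mathbf f_1=(\mathbf v-a\mathbf h)_B+\tfrac12(b-a)\boldsymbol\xi,\qquad\mathbf f_2=(b\mathbf h-\mathbf v)_B+\tfrac12(b-a)\boldsymbol\xi.$$

The difference of these vectors is not random, and their sum has mean $(b-a)\mathbf h$. Therefore,

$$E\{\|\mathbf X\mathbf f_1\|^2-\|\mathbf X\mathbf f_2\|^2\}=(b-a)\sum_{j\in B}\{2v_j^2-(a+b)h_jv_j\}.$$

By the local SRC, the left-hand side is at most

$$E\{b\|\mathbf f_1\|^2-a\|\mathbf f_2\|^2\}=(b-a)\Big\{\sum_{j\in B}(v_j^2-abh_j^2)+\frac{(b-a)^2}b\|\boldsymbol\beta_J\|_1\Big\}.$$

Comparing the two expressions gives

$$0\le\sum_{j\in B}\Phi(v_j,h_j)+(b-a)\|\boldsymbol\beta_J\|_1.\tag{5.4}$$

For $j\in S$, use (2.14). For $j\in B\setminus S$, the inequality $(h_j-\chi v_j)^2\ge0$ and (5.3) give

$$\Phi(v_j,h_j)\le-(1-ab\chi^2)v_j^2+(a+b-2ab\chi)(1+\tau)|\beta_j|.$$

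Since $ab\chi^2<1$ and $a+b-2ab\chi\ge b-a$, (5.1) follows from (5.4). For $\chi=\eta/N\le1/b$, the right-hand side of (5.1) equals $(1-ab\chi^2)N$, by (2.3). This proves the first bound in (5.2).

Let $R=\|\mathbf X\mathbf h\|^2$. Since $\mathbf h_B+\boldsymbol\xi$ has mean $\mathbf h$,

$$a\|\mathbf h\|^2\le aE\|\mathbf h_B+\boldsymbol\xi\|^2\le E\|\mathbf X(\mathbf h_B+\boldsymbol\xi)\|^2\le R+E\|\mathbf X\boldsymbol\xi\|^2\le R+4\eta.$$

By (5.3),

$$R=\mathbf h'\mathbf v\le\sqrt{q_1}\|\mathbf h\|+\eta\le q_1/(2a)+a\|\mathbf h\|^2/2+\eta.$$

These two inequalities give the other two bounds in (5.2). □

PROOF OF THEOREM 1. Let $m=q^*-q-k$, so that $m>N/(1-\tau)^2$. Suppose that $|\mathcal E\setminus S|\ge m$, and apply Lemma 1 with $\mathbf y(\theta)=\theta\mathbf y$ and $D=S$. The pair $(\theta\boldsymbol\beta,\theta\boldsymbol\varepsilon)$ still satisfies (2.1) and (2.4), and $|v_j|\ge1-\tau$ on the resulting set $T$. Lemma 2 gives $(1-\tau)^2m\le N$, a contradiction.

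Thus $|\mathcal E\setminus S|<m$. The columns indexed by $S\cup\mathcal E$ are linearly independent, so the solution is unique. Lemma 2 with $T=\mathcal E\setminus S$ gives (2.6) and the right-hand inequalities of (2.7) and (2.8). The left-hand inequalities follow from the definitions. □

PROOF OF THEOREM 2. There are four steps. The first two show that most variables have a small correlation with the noiseless residual. The third compares the noisy and noiseless solutions. The fourth bounds the noise uniformly along the path.

Write $g_j=\|\mathbf x_j\|^2\in[a,\bar c]$, $N=N(q,\eta)$, and

$$\boldsymbol\rho(\lambda)=\mathbf X\{\boldsymbol\beta-\bar{\boldsymbol\beta}(\lambda)\}/\lambda,\qquad\bar{\mathbf s}(\lambda)=\mathbf X'\boldsymbol\rho(\lambda).$$

In case (i), put $\bar u^2=(K-1)/(t-1)$ and $r_1=0$. The rank condition of (ii) then holds in both cases. Decreasing $q^*$ if necessary, we assume that $m=q^*-q-k=\lceil N/\bar u^2\rceil$, so that $q^*=O(q)$.

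*Step* 1. Fix $\lambda\ge\lambda_0$. Theorem 1 applies to $\bar{\boldsymbol\beta}$ with $\tau=\tau_1=0$. Let $T$ index the $m$ largest $|\bar s_j|$ outside $S$. This set contains the support of $\bar{\boldsymbol\beta}$ outside $S$, and Lemma 2 gives

$$\sum_{j\in T}\bar s_j^2\le N,\qquad\max_{j\notin S\cup T}|\bar s_j|\le\bar u,\qquad\|\boldsymbol\rho\|^2\le R_0\equiv q/a+6\eta.\tag{5.5}$$

We claim that, for each sufficiently small $\delta>0$, there are a constant $L_1$ and numbers $u_j$ such that

$$\#\{j:|\bar s_j(\lambda)|>u_j\}\le L_1q\quad\text{for all }\lambda\ge\lambda_0,\qquad(1-\delta-u_j)\lambda_0\ge\sqrt{g_j}\,\lambda_{p,q}\quad\text{for all }j.\tag{5.6}$$

In case (ii), this follows from (5.5) with $u_j=\bar u$. The same choice works in case (i) if $\bar c\le c$, since then $\Lambda=\sqrt{\bar c}/(1-\bar u)$.

*Step* 2. We prove (5.6) in case (i) with $\bar c>c$, for large $q$. Let $g_0$ attain the maximum in (2.10). It also maximizes $u(g)+\sqrt g/\Lambda$ on $[a,\bar c]$, with value one. This function increases on $[a,c]$ and its derivative tends to $-\infty$ at $b$, so $c\le g_0<b$. Put

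$$u_0=u(g_0),\qquad d=b-g_0,\qquad\kappa=\frac d{g_0-a}\in(0,1],\qquad P=d(1+\kappa),$$

$$\ell(g)=1-(1-\kappa)(g-g_0)/d.$$

Then $\ell\ge\kappa$ on $[0,b]$, and direct calculation gives

$$b-a\kappa^2-(1-\kappa^2)g=P\ell(g),\qquad d^2(1/a-1/b)=P(t-1)u_0^2.\tag{5.7}$$

The line $u_0^2\ell(g)$ is tangent to $u^2(g)$ at $g_0$. Hence the concave function $u_0\sqrt{\ell(g)}+\sqrt g/\Lambda$ equals one at $g_0$. Its derivative there is zero if $g_0<\bar c$, and nonnegative if $g_0=\bar c$. Consequently,

$$u_0\sqrt{\ell(g)}+\sqrt g/\Lambda\le1,\qquad0\le g\le\bar c.\tag{5.8}$$

Set $u_j^2=(u_0^2+\delta)\ell(g_j)$. The second part of (5.6) follows from (5.8) for small $\delta$.

For the first part, scale to $\lambda=1$ and let $\mathbf h=\boldsymbol\beta-\bar{\boldsymbol\beta}$. Now let $T$ be the support of $\bar{\boldsymbol\beta}$ outside $S$, and let $m_1=m-|T|$. By Theorem 1, $(t-K)q\le m_1\le tq$. Let $J=\{j\notin S\cup T:|\bar s_j|>u_j\}$ and $M=|J|$. We may assume that $M>m_1$. Draw a subset $I$ of $J$ of size $m_1$ uniformly at random, and define

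$$f_j=d\bar s_j/b\ \text{ on }S,\qquad f_j=\bar s_j/\ell(0)\ \text{ on }T,\qquad f_j=\bar s_j/\ell(g_j)\ \text{ on }I,$$

and $f_j=0$ elsewhere. The local SRC on $S\cup T\cup I$ gives

$$b\|\mathbf f\|^2-a\|P\mathbf h-\kappa\mathbf f\|^2\ge(1-\kappa^2)\|\mathbf X\mathbf f\|^2+2P\kappa\,\bar{\mathbf s}'\mathbf f-P^2\bar{\mathbf s}'\mathbf h.$$

Let $V=E\|\mathbf X(\mathbf f-E\mathbf f)\|^2$. Since $\|\mathbf XE\mathbf f-d\boldsymbol\rho\|^2\ge0$,

$$E\|\mathbf X\mathbf f\|^2\ge V+2d\,\bar{\mathbf s}'E\mathbf f-d^2\bar{\mathbf s}'\mathbf h.$$

Combining the two inequalities, we obtain

$$E\sum_jQ_j\ge(1-\kappa^2)V,\qquad Q_j\equiv bf_j^2-a(Ph_j-\kappa f_j)^2-2P\bar s_jf_j+2dP\bar s_jh_j.\tag{5.9}$$

We bound the nonzero $Q_j$ with (5.7). For $j\in S$, put $w=Ph_j-\kappa f_j$. Then

$$Q_j=(bf_j^2-2d\bar s_jf_j)+(2d\bar s_jw-aw^2)\le d^2(1/a-1/b)=P(t-1)u_0^2.$$

For $j\in T$, we have $|\bar s_j|=1$ and $\bar s_jh_j\le0$. By (5.8) at $g=0$,

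$$Q_j\le(b-a\kappa^2)f_j^2-2P\bar s_jf_j=-P/\ell(0)\le-Pu_0^2.$$

For $j\in I$, we have $h_j=0$, so that

$$Q_j=(1-\kappa^2)g_jf_j^2-P\bar s_j^2/\ell(g_j)\le(1-\kappa^2)g_jf_j^2-P(u_0^2+\delta).$$

Let $W=E\sum_{j\in I}g_jf_j^2$. Since $|T|+m_1\ge(t-1)q$, (5.9) yields

$$P\delta m_1\le(1-\kappa^2)(W-V).$$

The variance formula for sampling without replacement is

$$V=\frac{M-m_1}{M-1}\big\{W-\|E\mathbf X\mathbf f_I\|^2/m_1\big\}.$$

Since $|f_j|\le1/\kappa$ on $I$, both $W$ and $\|E\mathbf X\mathbf f_I\|^2$ are at most $bm_1/\kappa^2$. It follows that

$$P\delta m_1\le(b/\kappa^2)(1+m_1^2/M).$$

For large $q$, this gives $M\le2bm_1/(P\delta\kappa^2)$, which completes the proof of (5.6).

*Step* 3. Fix $\delta<1-\bar u$ so small that (5.6) holds and $N/(1-\delta)^2\le N+\epsilon q/2$. For a given $\lambda\ge\lambda_0$, let $D=S\cup\{j:|\bar s_j|>1-\delta\}$. By (5.5),

$$|D|\le q+N/(1-\delta)^2,\qquad q^*-|D|\ge c_1q\tag{5.10}$$

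for a constant $c_1>0$. Define

$$e_j=\big\{|\mathbf x_j'\boldsymbol\varepsilon|/\lambda-(1-\delta-|\bar s_j|)_+\big\}_+,\qquad\Delta(\lambda)=\max_{A\supseteq S,\ |A|\le q^*}\|\mathbf e_A\|,$$

and $\Gamma=(1+\sqrt C)^2\Delta^2/\delta^2$. We show that if $\Gamma<c_1q$, then the LASSO is unique and

$$\widetilde q\le|D|+\Gamma,\qquad\|\widehat{\boldsymbol\beta}-\bar{\boldsymbol\beta}\|\le\lambda\Delta/a,\qquad\|\mathbf X(\widehat{\boldsymbol\beta}-\bar{\boldsymbol\beta})\|\le\lambda\Delta/\sqrt a.\tag{5.11}$$

Scale to $\lambda=1$, and let $\mathbf y(\theta)=\mathbf X\boldsymbol\beta+\theta\boldsymbol\varepsilon$. Consider a solution for $\mathbf y(\theta)$ vanishing outside $A=D\cup T$, where $T\subseteq\mathcal E(\theta)\setminus D$ and $|A|\le q^*$. Let $\mathbf w$ be this solution minus $\bar{\boldsymbol\beta}$, and let $\mathbf z=\theta\mathbf X'\boldsymbol\varepsilon$. Then $\mathbf w$ vanishes outside $A$, and $\boldsymbol\Sigma\mathbf w=\bar{\mathbf s}+\mathbf z-\mathbf s$.

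If $\bar\beta_j\ne0$, then $w_j(\bar s_j-s_j)\le0$ and $|z_j|\le e_j$. If $\bar\beta_j=0$, then $w_js_j=|w_j|$ and $|\bar s_j|+|z_j|-1\le e_j$. In both cases, $w_j(\boldsymbol\Sigma\mathbf w)_j\le|w_j|e_j$. Thus $a\|\mathbf w\|^2\le\|\mathbf X\mathbf w\|^2\le\|\mathbf w\|\Delta$, which gives

$$\|\mathbf w\|\le\Delta/a,\qquad\|\mathbf X\mathbf w\|\le\Delta/\sqrt a,\qquad\|(\boldsymbol\Sigma\mathbf w)_A\|\le\sqrt C\,\Delta.$$

For $j\in T$, we have $|s_j|=1$ and $|\bar s_j|\le1-\delta$, so that $\delta\le e_j+|(\boldsymbol\Sigma\mathbf w)_j|$. Hence $|T|\le\Gamma$.

Since $\mathcal E(0)\subseteq D$, Lemma 1 and (5.10) now exclude $|\mathcal E(1)\setminus D|\ge q^*-|D|$. Uniqueness follows as in Theorem 1. Taking $\theta=1$ and $T=\mathcal E(1)\setminus D$ gives (5.11).

*Step* 4. We first cover the noiseless path by a bounded number of small balls. Let $\lambda>\widetilde\lambda$, $\boldsymbol\rho=\boldsymbol\rho(\lambda)$ and $\widetilde{\boldsymbol\rho}=\boldsymbol\rho(\widetilde\lambda)$. The projection property gives

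$$(\mathbf X\boldsymbol\beta/\lambda-\boldsymbol\rho)'(\widetilde{\boldsymbol\rho}-\boldsymbol\rho)\le0\le(\mathbf X\boldsymbol\beta/\widetilde\lambda-\widetilde{\boldsymbol\rho})'(\widetilde{\boldsymbol\rho}-\boldsymbol\rho).$$

Subtracting shows that $(\mathbf X\boldsymbol\beta)'(\widetilde{\boldsymbol\rho}-\boldsymbol\rho)\ge0$. The first inequality then gives $\boldsymbol\rho'(\widetilde{\boldsymbol\rho}-\boldsymbol\rho)\ge0$, that is,

$$\|\widetilde{\boldsymbol\rho}-\boldsymbol\rho\|^2\le\|\widetilde{\boldsymbol\rho}\|^2-\|\boldsymbol\rho\|^2.$$

Divide $[0,R_0]$ into $H$ equal intervals. By (5.5), there are at most $H$ nonrandom levels $\lambda^{(i)}\ge\lambda_0$ such that every $\lambda\ge\lambda_0$ satisfies $\|\boldsymbol\rho(\lambda)-\boldsymbol\rho(\lambda^{(i)})\|^2\le R_0/H$ for some $i$.

Let $F=\bigcup_i\{j:|\bar s_j(\lambda^{(i)})|>u_j\}$, so that $|F|\le HL_1q$. Define

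$$e_j^0=|\mathbf x_j'\boldsymbol\varepsilon|/\lambda_0\ \ (j\in F),\qquad e_j^0=\big(|\mathbf x_j'\boldsymbol\varepsilon|-\sqrt{g_j}\,\lambda_{p,q}\big)_+/\lambda_0\ \ (j\notin F),$$

and let $\Delta_0$ be defined as $\Delta$, with $\mathbf e^0$ in place of $\mathbf e$. By (5.6), $e_j\le e_j^0+|\bar s_j(\lambda)-\bar s_j(\lambda^{(i)})|$. The local SRC then gives

$$\sup_{\lambda\ge\lambda_0}\Delta(\lambda)\le\Delta_0+\sqrt{bR_0/H}.$$

A standard normal $Z$ satisfies $E(|Z|-x)_+^2\le e^{-x^2/2}$ for $x\ge0$. Since $\lambda_0^2\ge2a\sigma^2\log(p/q)$,

$$E\Delta_0^2\le\sum_jE(e_j^0)^2\le(|F|+q)\frac{b\sigma^2}{\lambda_0^2}\le\frac{(HL_1+1)Cq}{2\log(p/q)}.$$

Moreover, $\Delta_0$ is a Lipschitz function of $\boldsymbol\varepsilon$ with constant $\sqrt b/\lambda_0$. The Gaussian concentration inequality gives

$$P\{\Delta_0>E\Delta_0+\delta_1\sqrt q\}\le\exp\Big(-\frac{\delta_1^2q\lambda_0^2}{2b\sigma^2}\Big)\le(q/p)^{\delta_1^2q/C}.$$

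Given $\delta_1>0$, choose first $H$ and then $L$ so large that $\sup_\lambda\Delta(\lambda)\le3\delta_1\sqrt q$ outside this event. For small $\delta_1$, (5.10) and (5.11) give (2.11) and (2.12). The bounds (2.7) and (2.8) follow from (5.11), Theorem 1 for $\bar{\boldsymbol\beta}$, and the triangle inequality. □

**6. Related results and final remarks.** The result closest to Theorem 1 is Proposition 7.4 of Bellec and Zhang (2022), which develops an argument of Zhang (2010). For $\eta_1=0$, it bounds the number of false selections by

$$\frac{(C-1)(1+\tau_1)^2}{2(1-\tau)^2}\,q,$$

provided that this number is below $q^*-q$. Theorem 1 multiplies both the bound and the required value of $q^*-q$ by $(C-1)/(2C)$, and Theorem 3(i) shows that the resulting bound is attained up to rounding. The number of false selections is thus quadratic in $C-1$ for nearly orthogonal designs. Without noise, Foucart (2022) obtained $\widehat q\le4Cq$ as a case of a result for more general procedures. For $\delta=0.7$ in Remark 3, the noiseless bound of Foucart, Tadmor and Zhong (2023) is about $10q$, while $K<2$.

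In the notation of Remark 3, $t>K$ is the condition $\delta<\sqrt{(t-1)/t}$. Cai and Zhang (2014) proved that this condition is sharp for recovery by constrained $\ell_1$ minimization when $t\ge4/3$. R. Y. Zhang (2026) proved error bounds for the LASSO up to the same threshold. With $\bar u^2=(K-1)/(t-1)$, his bounds for $t\ge4/3$ require $\lambda\ge2\|\mathbf X'\boldsymbol\varepsilon\|_\infty(1+\bar u)/(1-\bar u)$, and their constants diverge as $\bar u\to1$. Theorem 1 applies for any $\lambda$ above half of this level, its constants stay bounded, and it also controls the model size. His result covers an additional range with $t<4/3$, where ours does not apply.

Penalty levels of order $\lambda_{p,q}$ were studied for prediction and estimation by Bellec, Lecué and Tsybakov (2018). Bellec (2018) found a phase transition for the prediction error near $\lambda_{p,q}$, and van de Geer (2018) compared the prediction errors of the noisy and noiseless LASSO. Theorems 2 and 3 concern the model size, and show how the worst-case transition moves with the correlation of the design.

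Three ingredients of our proofs come from earlier work. The inequality $\sum_j\Phi(v_j,h_j)\ge0$ for a matrix with spectrum in $[a,b]$ is classical. It underlies the Kantorovich inequality and appears in Nesterov (2004), Theorem 2.1.12. The sparse representation of the small coefficients, and the cancellation of its variance in Lemma 2, follow the method of Cai and Zhang (2014). Lemma 1 is a version of the path argument of Zhang and Huang (2008) that allows several variables to enter at once.

Some cases remain open. Under the SRC on all subsets, we have not shown that $\Lambda$ is optimal for $K<t<1+C$, and Theorem 3(iii) does not cover $C<3$ or $t=K$. For $\eta_1>0$, the model size in (2.11) is exact. We do not claim the same for the factors $6$ and $10$ in (2.7) and (2.8), the additional rank $\lceil c^*\eta/4\rceil$, or the penalty level in Theorem 2(ii). Finally, the upper bounds hold for all $n$ and $p$, whereas the designs of Section 4 have $n=p$.
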